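\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ind}{\mathop{\rm ind}\nolimits}
\newcommand{\rk}{\mathop{\rm rank}\nolimits}
\newcommand{\den}{\mathop{\rm den}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}\quad}{\hfill$\Box$\vspace{2mm}}
\numberwithin{equation}{section}

\begin{document}
\title{Bounding the denominators of virtual Euler classes}
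\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The denominator of the virtual Euler class of a Banach Fredholm orbibundle is bounded in terms of the equivariant index of the linearization, and the bound is shown to be attained. For isotropy groups with cyclic Sylow subgroups, a refinement is optimal for all values of the indices.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be an oriented Fredholm section of index $r\ge0$ of a bundle $E\to X$, with compact zero locus $Z$. If $X$ is a Banach manifold, the zero locus of a generic perturbation of $S$ carries an integral homology class. If $X$ is a Banach orbifold, the perturbation has to be multivalued and the class is only rational. The main result of Lu and Tian \cite{LT} is the construction of this {\bf virtual Euler class}
$$e(E,S)\in H_r(X;\Q).$$
They assume that $X$ is separable, admits smooth cut-off functions, and has singularities of codimension at least two along $Z$.

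The weights of their cycle are reciprocals of products of orders of local groups. Hence only primes dividing these orders can occur in the denominator of $e(E,S)$. The exponents obtained in this way depend on the chosen cover by charts, and the orders of the groups alone do not bound the true exponents. For example, every degree two stable map of genus zero to $\PP^1$ has isotropy group $\Z/2$, while the obstruction bundle of \cite{AM} has Euler number $1/8$. We show that the exponents are controlled by the equivariant index.

Let $\Lambda$ be the image of $H_r(X;\Z)$ in $H_r(X;\Q)$, where homology is that of the underlying space. The {\bf denominator} $\den(E,S)$ is the least positive integer $n$ with $n\,e(E,S)\in\Lambda$. At a zero $x$, the vertical differential $D_xS$ commutes with the isotropy group $\Gamma_x$. For $H\subset\Gamma_x$ it restricts to a Fredholm operator $(D_xS)^H$ between the $H$-fixed subspaces. For a prime power $q>1$ put
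\begin{equation}\label{e:gamma}
\delta_q=\max\bigl\{\ind(D_xS)^H : S(x)=0,\ H\subset\Gamma_x,\ |H|=q\bigr\},
\qquad
\gamma_q=1+\Bigl\lfloor\frac{\delta_q-r}{2}\Bigr\rfloor .
\end{equation}
Both numbers are $-\infty$ if there is no such subgroup $H$, which is the case for all but finitely many $q$. They depend only on the virtual representations $\ker D_xS-{\rm coker}\,D_xS$.

\begin{theorem}\label{th:main}
Let $(X,E,S)$ be any oriented Banach Fredholm orbibundle of index $r$ with compact zero locus.
\begin{description}
\item[(A)] It has a virtual Euler class $e(E,S)\in H_r(X;\Q)$. This is the class of \cite{LT} when $X$ is effective and satisfies the assumptions made there.
\item[(B)] The denominator $\den(E,S)$ divides
$$D=\prod_{p\ {\rm prime}}\ \prod_{a\ge1}p^{\,\max(0,\,\gamma_{p^a})}.$$
\end{description}
\end{theorem}

In particular, $p$ does not divide the denominator if every nontrivial $p$-subgroup has index less than $r$, whatever the dimension of $Z$. In the example above $r=0$, $\delta_2=4$ and $D=8$.

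For cyclic groups, the negative $\gamma_q$ also count.

\begin{theorem}\label{th:cyclic}
Suppose that the Sylow $p$-subgroups of the isotropy groups along $Z$ are cyclic. Then the exponent of $p$ in $\den(E,S)$ is at most
\begin{equation}\label{e:M}
M_p=\max_{a\ge0}\,(\gamma_p+\gamma_{p^2}+\cdots+\gamma_{p^a}),
\end{equation}
where the empty sum is $0$.
\end{theorem}

\begin{theorem}\label{th:sharp}
Let $r\ge0$ and $\ell\ge1$, and let an integer $g_q$ be given for each prime power $q>1$ dividing $\ell$. There is an oriented triple $(X,E,S)$ of index $r$, with $X$ a closed oriented effective orbifold with cyclic isotropy groups, such that $\gamma_q=g_q$ for $q\mid\ell$, $\gamma_q=-\infty$ for all other $q$, and
$$\den(E,S)=\prod_p p^{M_p}.$$
\end{theorem}

Thus Theorem~\ref{th:cyclic} is optimal for all values of the $\gamma_q$. Taking all $g_q\ge0$ shows that the number $D$ of Theorem~\ref{th:main} is attained for every $r$ and every choice of the exponents $\max(0,\gamma_q)$. The two bounds differ only when a negative $\gamma_{p^a}$ is followed by a positive one. In that case we do not know whether (\ref{e:M}) remains a bound for noncyclic groups. The partially smooth models of \cite{LT} are not treated here.

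Rational virtual classes have been constructed in many settings \cite{FO,LiuT,Sie,CMS,HWZ,P1}, and Pardon's construction \cite{P1} needs neither smooth cut-off functions nor a condition on the singular set. Part (A) is included because the proof of (B) requires a particular form of the cycle. The new statements are the bounds and their optimality. Denominators have been studied for Euler characteristics by Brown \cite{Br1}, and were determined for Hodge integrals by Holmes \cite{Ho}, who uses global finite covers. For normally complex orbifolds, Bai and Xu \cite{BX} construct integral Euler cycles following Fukaya--Ono and Parker, but these are different invariants from $e(E,S)$. A loss of one factor for every two dimensions also occurs in the period--index bound of Antieau and Williams \cite{AW}.

Our branchings are a variant of the resolutions of Liu--Tian \cite{LiuT} and McDuff \cite{Mc}. Lemma~\ref{lem:cover} adapts the classical construction of finite covers of a graph of finite groups \cite[II.2.6]{Se}. Section~\ref{sec:cyclic} uses ideas from Farrell--Tate cohomology \cite[Ch.~X]{Br2}, and the spectral sequence computation in Lemma~\ref{lem:gerbe} is the one behind the Tate orbit lemma of \cite{NS}.

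\medskip
{\bf A guide for the reader.} Section~\ref{sec:class} proves Theorem~\ref{th:main}(A), and Section~\ref{sec:general} proves (B). Theorem~\ref{th:cyclic} is proved in Section~\ref{sec:cyclic}, independently of Section~\ref{sec:general}, using a finite dimensional reduction given in the appendix. Section~\ref{sec:sharp} contains the examples. Cohomology of topological spaces is \v Cech cohomology, and dimension is covering dimension. We use their standard properties \cite{Bre,En} freely.

\section{The virtual Euler class of a Banach Fredholm orbibundle}\label{sec:class}

\subsection{Banach orbifolds and cut-off functions}

A {\bf Banach orbifold} is a paracompact Hausdorff space $X$, presented as the orbit space of an \'etale groupoid $\cX$ of smooth Hausdorff Banach manifolds without boundary. Every point $x$ of the object manifold $X_0$ is required to have a finite isotropy group $\Gamma_x$, and a neighborhood on which $\cX$ is the groupoid of an action of $\Gamma_x$. An effective atlas gives such a groupoid by taking germs of coordinate changes. Images in orbit spaces are denoted by $|\cdot|$.

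The bundle $E$ is a smooth $\cX$-equivariant Banach bundle on $X_0$, and $S$ is a smooth equivariant section whose vertical differential is Fredholm of index $r$ at each zero. An {\bf orientation} is a continuous invariant orientation of the lines $\det D_xS$.

A {\bf chart centered at $x$} is a neighborhood $O$ as above, identified with a ball about $x=0$ in a Banach space on which $\Gamma_x$ acts by linear isometries, together with an equivariant trivialization $E|_O=O\times E_x$. Arbitrarily small charts exist by averaging. Hence $X$ is locally contractible and locally metrizable. Being paracompact, it is metrizable, and its \v Cech and singular cohomology agree.

Smooth cut-off functions always exist near a compact set.

\begin{lemma}\label{lem:cutoff}
Let $K\subset X$ be compact and let $O$ be a chart centered at $x$. There are an open neighborhood $U$ of $K\cup\{|x|\}$ and a smooth function $\beta:U\to[0,1]$ which equals $1$ near $|x|$ and vanishes outside a closed subset of $X$ contained in $|O|$.
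\end{lemma}

\begin{pf}
Take a smaller concentric ball $O'$ such that the closure of $|O'|$ in $X$ lies in $|O|$, and let $\Sigma$ be its boundary sphere. The preimage $K'$ of $K$ in $\Sigma$ is compact and does not contain $0$. By the Hahn--Banach theorem there is a bounded linear map $\lambda$ to a Euclidean space with $\|\lambda\|>2$ on $K'$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The function
$$\theta(y)=\prod_{g\in\Gamma_x}\chi(\|\lambda(gy)\|^2)$$
is invariant, equals $1$ near $0$, and vanishes near $K'$. Let $U$ be the complement of the closed set $|\Sigma\cap{\rm supp}\,\theta|$. Put $\beta=\theta$ on $|O'|$ and $\beta=0$ elsewhere on $U$.
\end{pf}

\subsection{Branchings}

\begin{definition}
{\rm Let $U\subset X$ be open, with preimage $U_0\subset X_0$. A {\bf branching of degree $n$} over $U$ consists of a Hausdorff $\cX$-space $\pi:B\to U_0$ and, for each $x\in U_0$, an unordered $n$-tuple of germs at $x$ of continuous sections of $\pi$. These germs are called {\bf branches}, and repetitions are allowed. We require:
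\begin{description}
\item[(i)] Each $x$ has a neighborhood $O$ with sections $b_1,\dots,b_n:O\to B$ whose images cover $\pi^{-1}(O)$ and whose germs form the given tuple at every point of $O$.
\item[(ii)] The action of $\cX$ preserves the tuples.
\end{description}}
\end{definition}

The {\bf stabilizer} of $b\in\pi^{-1}(x)$ is the subgroup $\Gamma_b\subset\Gamma_x$ fixing the point $b$. It need not fix the individual branches through $b$.

Take a chart $O$ centered at $x$ so small that $b_i(O)$ and $b_j(O)$ are disjoint whenever $b_i(x)\ne b_j(x)$. The components of $\pi^{-1}(O)$ are then the sets
$$N=\bigcup_{b_i(x)=b}b_i(O),\qquad b\in\pi^{-1}(x).$$
We call $N$ a {\bf basic set} centered at $b$. Basic sets form a neighborhood basis at $b$, the image $|N|=N/\Gamma_b$ is open in $|B|$, and all stabilizers on $N$ are subgroups of $\Gamma_b$. It follows that $|B|$ is Hausdorff and that the order of the stabilizer is upper semicontinuous.

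The composite of the surjections $\coprod_iO\to|\pi^{-1}(O)|\to|O|$ is closed with finite fibres, so both maps are perfect. Therefore $|B|\to U$ is proper, and $|B|$ is paracompact and locally metrizable, hence metrizable.

A {\bf refinement} of $B$ of relative degree $k$ is a branching $B'$ with a continuous equivariant map $B'\to B$ over $U_0$ which takes each tuple of branches of $B'$ to $k$ copies of the tuple of $B$. The fibre product over $U_0$ of two branchings, written $B\times B'$, refines both. The {\bf trivial} branching is $U_0$ itself, with degree one.

By a {\bf covering} of an open set $V\subset|B|$ we mean an $\cX$-equivariant finite covering of the preimage of $V$ in $B$. If $N$ is a basic set centered at $b$ and $\Theta$ is a finite $\Gamma_b$-set, then $N\times\Theta$ induces a covering of $|N|$. Every covering has this form near $|b|$, with $\Theta$ its fibre at $b$.

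\begin{lemma}\label{lem:branch}
Let $Y$ be a covering of $V\subset|B|$ with $k$ sheets, and let $A\subset V$ be closed in $|B|$. There is a refinement $B'\to B$ of relative degree $k$ which equals $Y$ over a neighborhood of $A$. Outside a closed subset of $|B|$ contained in $V$, it equals $B$ with every branch repeated $k$ times.
\end{lemma}

\begin{pf}
Choose an open set $V'$ with $A\subset V'\subset\overline{V'}\subset V$. As a set, let $B'$ be $Y$ over $V'$ and $B$ over the complement of $V'$. Its topology is generated by the open subsets of $Y|_{V'}$ and the preimages of open subsets of $B$. This is a Hausdorff $\cX$-space, and the natural map $Y\to B'$ is continuous.

A branch through a point over $V$ has $k$ lifts to $Y$, which give $k$ germs in $B'$. A branch through a point outside $\overline{V'}$ is repeated $k$ times. The two rules agree where both apply. Properties (i) and (ii) follow from those of $B$ and the local triviality of $Y$.
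\end{pf}

We call this {\bf branching along $Y$ near $A$}. Coverings pull back to refinements, so we may branch along several coverings in succession. The relative degrees multiply, and stabilizers can only become smaller.

\subsection{Orientation and transversality}

For a bounded operator $L:T_xX_0\to E_x$ and a subgroup $H\subset\Gamma_x$ put
$$L^H=P_H\circ L|_{(T_xX_0)^H},$$
where $P_H$ is the averaging projection onto $E_x^H$. In the bundle of such operators, fix an invariant open set $\cO$ of Fredholm operators of index $r$ which contains $D_xS$ for every zero $x$ and has the following properties.
\begin{description}
\item[(O1)] The given orientation extends to a continuous invariant orientation of the determinant line over $\cO$. We fix such an extension.
\item[(O2)] If $L\in\cO$ lies over $x$ and $H\subset\Gamma_x$, then $L^H$ is Fredholm. If $|H|=q>1$ is a prime power, then $\ind L^H\le\delta_q$.
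\end{description}
To obtain $\cO$, work in a chart centered at a zero $x$ and take a small invariant ball of operators about $D_xS$. On this ball the index of $L^H$ is constant for each $H\subset\Gamma_x$, and the orientation extends invariantly. Over the union of these neighborhoods, the orientation double cover therefore descends to the orbit space, which is Hausdorff. The given section over the compact set of all $|D_xS|$ extends to a neighborhood. Any two such extensions agree on a smaller neighborhood.

A {\bf multisection} on a branching $B$ is an equivariant section $s$ of $\pi^*E$ such that $s\circ b_i$ is smooth for every branch $b_i$. Its zero locus is a closed set $Z(s)\subset|B|$. We call $s$ {\bf admissible} if $Z(s)$ is compact and the vertical differential of every $s\circ b_i$ at each of its zeros lies in $\cO$. It is {\bf regular} if these differentials are also surjective. The section $S$ is admissible on the trivial branching, and admissible multisections pull back to admissible multisections on refinements. {\bf Shrinking} $U$ will mean replacing it by a smaller neighborhood of the image of $Z(s)$.

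\begin{lemma}\label{lem:compact}
Let $s$ be admissible, let $\sigma_1,\dots,\sigma_m$ be multisections on the same branching, and put $s_t=s+\sum t_j\sigma_j$. After shrinking $U$, there is an $\varepsilon>0$ such that $s_t$ is admissible for $|t|\le\varepsilon$ and the set
$$\{(z,t):|t|\le\varepsilon,\ z\in Z(s_t)\}$$
is compact. In particular, $Z(s_t)$ lies in any given neighborhood of $Z(s)$ for small $t$.
\end{lemma}

\begin{pf}
Let $K\subset U$ be the image of $Z(s)$. For $x$ over $K$ and a branch $b_i$ at $x$, the map $(y,t)\mapsto s_t(b_i(y))$ is either nonzero or Fredholm at $(x,0)$. Fredholm maps are locally proper, so its zeros in a small closed neighborhood of $(x,0)$ form a compact set. Hence the zeros over $K'\times\{|t|\le\varepsilon\}$ form a compact set, for some closed neighborhood $K'$ of $K$ and some $\varepsilon>0$.

Any sequence of such zeros with $t\to0$ has a subsequence which converges, along one branch, to a zero of $s$. So after decreasing $\varepsilon$, no zero lies over the frontier of $K'$, and all vertical differentials at zeros lie in $\cO$. Replace $U$ by the interior of $K'$.
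\end{pf}

\begin{lemma}\label{lem:span}
Let $s$ be admissible and let $F\subset Z(s)$ be a compact set on which all stabilizers have the same order. After shrinking $U$, there are multisections $\sigma_1,\dots,\sigma_m$ on $B$ such that
\begin{equation}\label{e:span}
{\rm Im}\,\bigl(D_x(s\circ b_i)\bigr)^H+{\rm span}\{\sigma_1(b),\dots,\sigma_m(b)\}=E_x^H
\end{equation}
for every $b$ over $F$ and every branch $b_i$ through $b$. Here $x=\pi(b)$ and $H=\Gamma_b$.
\end{lemma}

\begin{pf}
Fix $b$ over $F$ and a basic set $N$ centered at $b$. Let $\beta$ be given by Lemma~\ref{lem:cutoff} for the chart $\pi(N)$ and the image of $Z(s)$. For $v\in E_x^H$, the section $(\beta\circ\pi)v$ on $N$ is $H$-equivariant. It extends equivariantly, and then by zero, to a multisection. By (O2), finitely many of these give (\ref{e:span}) at $b$.

Every point of $N$ over $F$ has stabilizer $H$, and the branches through it are among those through $b$. Since surjectivity is an open condition, (\ref{e:span}) holds at all points over $F$ near $b$. Now use the compactness of $F$.
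\end{pf}

\subsection{Virtual Euler cycle and class}

Let $s$ be regular, on a branching of degree $n$. Let $O$ be a chart centered at $x$ on which $b_1,\dots,b_n$ are defined, and let $Z(s)_O$ be the part of $Z(s)$ over $|O|$. The sets $M_i=(s\circ b_i)^{-1}(0)\subset O$ are manifolds of dimension $r$, oriented by (O1). They map properly to $Z(s)_O$ and cover it.

A point of $M_i$ with isotropy group $H$ has a neighborhood in $M_i\cap O^H$ which embeds in $X$. Hence $Z(s)$ is a countable union of compact sets which embed in $r$-manifolds, and $\dim Z(s)\le r$. It follows that $V\mapsto H^r_c(V;A)$ is a cosheaf on $Z(s)$ for every abelian group $A$. That is, for an open cover $\{V_j\}$ of an open set $V$, the sequence
\begin{equation}\label{e:cosheaf}
\bigoplus_{j,k}H_c^r(V_j\cap V_k;A)\to\bigoplus_jH^r_c(V_j;A)\to H^r_c(V;A)\to0
\end{equation}
is exact.

For a $\Q$-vector space $A$ and $u\in H^r_c(Z(s)_O;A)$ put
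\begin{equation}\label{e:I}
I_s(u)=\frac1{n\,|\Gamma_x|}\sum_{i=1}^n\int_{M_i}u\ \in A .
\end{equation}
Let $O'\subset O$ be a small chart centered at $y$. Its $|\Gamma_x|/|\Gamma_y|$ translates are disjoint, and they contribute equally to (\ref{e:I}) for a class supported over $|O'|$. So the formulas for $O$ and $O'$ agree on such classes. By (\ref{e:cosheaf}), the formulas for any two charts agree on their overlap, and together they define
$$I_s:H^r(Z(s);A)\to A.$$

By the universal coefficient theorem we can fix a class
$$\alpha\in H^r(X;\Lambda)$$
whose evaluation on cycles is the natural map $H_r(X;\Z)\to\Lambda$. Its image in $H^r(X;H_r(X;\Q))$ is independent of this choice. We use the same letter for all pullbacks of $\alpha$, and define
$$[s]=I_s(\alpha)\in H_r(X;\Q).$$
By naturality in $A$, we have $\langle u,[s]\rangle=I_s(u)$ for all $u\in H^r(X;\Q)$. Thus $[s]$ is the class of the weighted zero locus of $s$. By (\ref{e:I}), it does not change when $s$ is pulled back to a refinement.

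Now let $s$ be admissible on $B$. A {\bf regularization} of $s$ consists of a branching $B'$ and multisections $\sigma_1,\dots,\sigma_m$ on $B\times B'$, defined after shrinking $U$, whose values span the cokernel of the vertical differential at each zero of each branch of $s$.

Regularizations exist. Cover the image of $Z(s)$ by finitely many compact subsets of charts, and branch the trivial branching along the coverings $O\times\Gamma_x$. The resulting $B'$ has trivial stabilizers over that image, and Lemma~\ref{lem:span} applies on $B\times B'$.

\begin{proposition}\label{prop:class}
Let $s$ be admissible. For any regularization, $s_t=s+\sum t_j\sigma_j$ is regular for almost all small $t$. The class $e(s)=[s_t]$ depends neither on the small regular parameter $t$ nor on the regularization. It is unchanged by shrinking $U$, by pulling $s$ back to a refinement, and by sufficiently small perturbations as in Lemma~\ref{lem:compact}.
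\end{proposition}

\begin{pf}
{\bf Step 1.} For small $\varepsilon$, the maps $(y,t)\mapsto s_t(b_i(y))$ are submersions at all their zeros with $|t|\le\varepsilon$. By Lemma~\ref{lem:compact}, finitely many second countable zero manifolds of these maps cover the total zero locus. The regular parameters are the common regular values of their projections to $\R^m$, so Sard's theorem gives the first claim.

Join two regular parameters $t_0,t_1$ by a path transverse to these projections. The zero locus over the path is a compact set $\mathcal W\subset|B|\times[0,1]$ with $\partial\mathcal W=Z(s_{t_0})\sqcup Z(s_{t_1})$. Its branches are oriented $(r+1)$-manifolds with boundary, so (\ref{e:I}) defines a functional $I$ on $H^{r+1}_c(\mathcal W\setminus\partial\mathcal W;A)$. For $u\in H^r(\partial\mathcal W;A)$ we have
$$I(\delta u)=\pm\bigl(I_{s_{t_1}}(u)-I_{s_{t_0}}(u)\bigr),$$
where $\delta$ is the coboundary and the sign is fixed. Indeed, by (\ref{e:cosheaf}) we may assume that $u$ is supported over one chart, and then this is Stokes' formula on each branch. The class $\alpha$ extends over $\mathcal W$, so $\delta\alpha=0$ and $[s_{t_0}]=[s_{t_1}]$.

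{\bf Step 2.} Two regularizations, on $B\times B'$ and $B\times B''$, together form one on $B\times B'\times B''$. Step 1, applied to parameters $(t',0)$ and $(0,t'')$, shows that they give the same class. Invariance under shrinking is clear. If $B_1$ refines $B$, a regularization on $B\times B'$ pulls back to one on $B_1\times B'$, which gives invariance under refinement.

Finally, let $s_\tau=s+\sum\tau_k\rho_k$ be any perturbation. A regularization $\{\sigma_j\}$ of $s$ is also one of $s_\tau$ for small $\tau$. Step 1 for the family $\{\rho_k\}\cup\{\sigma_j\}$ gives $e(s_\tau)=e(s)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:main}(A)]
Put $e(E,S)=e(S)$. In the setting of \cite{LT}, the perturbation is made from sections supported in finitely many charts $\widetilde W_i$, with groups $\Gamma_i$. These sections form a regularization on the branching obtained by branching along all the $\widetilde W_i$. The resolution $\widehat W_I$ of \cite{LT} is the fibre product of the coverings $\widetilde W_i$, $i\in I$, and has $|\Gamma_I|=\prod_{i\in I}|\Gamma_i|$ sheets. Over their set $V_I$, the sections with $i\notin I$ vanish. Hence (\ref{e:I}) is there the integral over the zero locus in $\widehat W_I$ with weight $1/|\Gamma_I|$. This is the virtual Euler cycle of \cite{LT}.
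\end{pf}

\section{Denominators for arbitrary isotropy groups}\label{sec:general}

\subsection{The strategy and an example}

Fix a prime $p$. If all stabilizers on $Z(s)$ are trivial, the factor $|\Gamma_x|$ in (\ref{e:I}) cancels and only the degree $n$ remains in the denominator. So we want to remove the stabilizers while keeping the power of $p$ in $n$ small.

We do this one order at a time, starting with the largest order $q$. After a perturbation, the zeros with stabilizer of order $q$ form a set of dimension at most $\delta_q$. Such a set is covered by $\delta_q+1$ families of disjoint small pieces. The class $\alpha$ vanishes on the union of $r$ of the families, so these can be ignored. Any two of the other families can be treated together, at the cost of a single factor $p$.

For example, the weighted projective line $\PP(p,p)$ is a sphere with isotropy group $\Z/p$ everywhere. For $E=\cO(1)$ we have $r=0$ and $\delta_p=2$. Three families and hence two factors $p$ are needed, and the Euler number is indeed $1/p^2$.

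\subsection{Zeros with the largest stabilizer}

Let $q=p^a$ with $a\ge1$. A set of negative dimension is understood to be empty.

\begin{lemma}\label{lem:dim}
Let $s$ be admissible and let $W\subset|B|$ be open. Suppose that all stabilizers on $Z(s)\setminus W$ have order at most $q$. There is a family $s_t$ as in Lemma~\ref{lem:compact} with the following property for almost all small $t$. The stabilizers on $Z(s_t)\setminus W$ have order at most $q$, and the set $F_t$ of its points with stabilizer of order $q$ is compact and has dimension at most $\delta_q$.
\end{lemma}

\begin{pf}
The set $F_0$ is compact by semicontinuity. Apply Lemma~\ref{lem:span} to it. The statements about orders and compactness follow from Lemma~\ref{lem:compact} and semicontinuity.

Let $b$ lie over $F_0$, put $H=\Gamma_b$, and let $N$ be a basic set centered at $b$, over a chart $O$. For each branch $b_i$ through $b$ consider
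$$\Phi_i:O^H\times\R^m\to E_x^H,\qquad \Phi_i(y,t)=P_H\,s_t(b_i(y)).$$
By (\ref{e:span}) and (O2), this is a submersion at $(x,0)$, of index at most $\delta_q+m$. After shrinking $O$ and the range of $t$, its zero set is a second countable manifold of dimension at most $\delta_q+m$.

Finitely many such sets $|N|$ cover $F_0$, and they cover $F_t$ for small $t$. Let $t$ be a regular value of the projections of all the corresponding zero sets. A point of $N$ over $F_t$ has stabilizer $H$. It is therefore of the form $b_i(y)$, with $y\in O^H$ and $\Phi_i(y,t)=0$. Since $O^H$ embeds in $X$, the set $F_t$ is a countable union of compact sets which embed in manifolds of dimension at most $\delta_q$. The sum theorem gives $\dim F_t\le\delta_q$.
\end{pf}

A group $G$ of order $q$ has $\nu(G)=(p^d-1)/(p-1)$ subgroups of index $p$, for some $1\le d\le a$. Let $\nu$ be the product of these $a$ numbers. It is prime to $p$. Let $\Theta(G)$ be the union of $\nu/\nu(G)$ copies of the $G$-set
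$$\coprod_{[G:G']=p}G/G'.$$
It has $p\nu$ elements, and all its stabilizers have order $q/p$. Its isomorphism class is preserved by all isomorphisms of groups.

Fix a metric on $|B|$.

\begin{lemma}\label{lem:cover}
Let $F\subset|B|$ be a compact set on which all stabilizers have order $q$. There is an $\eta>0$ with the following property. Let $A_1,\dots,A_l\subset F$ be closed sets of diameter less than $\eta$, no three of which have a common point. Then a neighborhood of $\bigcup A_j$ has a covering with $p\nu$ sheets, in which all stabilizers over $\bigcup A_j$ have order $q/p$.
\end{lemma}

\begin{pf}
Write $F$ as a finite union of compact sets $K_\lambda\subset|N_\lambda|$, where $N_\lambda$ is a basic set centered at a point $b_\lambda$ over $F$. Let $Y_\lambda$ be the covering of $|N_\lambda|$ induced by $N_\lambda\times\Theta(\Gamma_{b_\lambda})$. A point $b\in N_\lambda$ over $F$ has $\Gamma_b=\Gamma_{b_\lambda}$, so the fibre of $Y_\lambda$ at $b$ is $\Theta(\Gamma_b)$.

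A covering is determined near a point by its fibre. Hence each $z\in F$ has a neighborhood $U_z$ in $|B|$ on which all the $Y_\lambda$ with $z\in K_\lambda$ are defined and isomorphic. We take $U_z$ disjoint from the other $K_\lambda$. Let $2\eta$ be a Lebesgue number of the cover $\{U_z\cap F\}$.

Given the sets $A_j$, which we may assume nonempty, choose $\lambda(j)$ such that $A_j$ meets $K_{\lambda(j)}$. If $A_i$ meets $A_j$, where $i=j$ is allowed, then $A_i\cup A_j$ lies in some $U_z$. This forces $z\in K_{\lambda(i)}\cap K_{\lambda(j)}$. So $Y_{\lambda(i)}$ and $Y_{\lambda(j)}$ are defined and isomorphic on a neighborhood of $A_i\cup A_j$.

Choose open sets $V_j\supset A_j$ so small that they have the same nerve as the $A_j$ and lie in these neighborhoods. Glue the coverings $Y_{\lambda(j)}|_{V_j}$ by any isomorphisms over the sets $V_i\cap V_j$. There are no triple intersections, so there is no cocycle condition.
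\end{pf}

\subsection{Lowering the stabilizers}

Call a compact set $C\subset|B|$ {\bf negligible} if $\alpha$ restricts to zero in $H^r(C;\Lambda)$. By tautness of \v Cech cohomology, it then has an open neighborhood $W$ with $\alpha|_{\overline W}=0$.

An admissible multisection $s$ has {\bf level $a$} if all stabilizers on $Z(s)$ are $p$-groups and the compact set
$$Z_{>a}(s)=\{|b|\in Z(s):|\Gamma_b|>p^a\}$$
is negligible. By Lemma~\ref{lem:compact} and semicontinuity, small perturbations preserve this condition.

We use Ostrand's theorem \cite{Os} in the following form. A compact metric space of dimension less than $d$ is covered, for any $\eta>0$, by $d$ finite families of closed sets of diameter less than $\eta$, the sets in each family being pairwise disjoint.

\begin{proposition}\label{prop:step}
Let $s$ have level $a\ge1$, on a branching of degree $n$. Put $q=p^a$ and $c=\max(0,\gamma_q)$. Then there is a multisection $s'$ of level $a-1$, on a branching of degree $n(p\nu)^c$, with $e(s')=e(s)$.
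\end{proposition}

\begin{pf}
{\bf Step 1.} Choose an open set $W\supset Z_{>a}(s)$ with $\alpha|_{\overline W}=0$, and replace $s$ by a small perturbation given by Lemma~\ref{lem:dim}. Let $F$ be the set of points of $Z(s)\setminus W$ with stabilizer of order $q$, and put $C=Z(s)\cap\overline W$. By (\ref{e:gamma}),
$$Z_{>a-1}(s)\subset C\cup F,\qquad \dim F\le\delta_q<r+2c .$$

{\bf Step 2.} Since $\alpha|_C=0$, the class $\alpha|_{C\cup F}$ comes from a class
$$\alpha'\in H^r(C\cup F,C;\Lambda)=H^r(F,F\cap C;\Lambda).$$
Represent $\alpha'$ by a relative cocycle on a finite open cover $\mathcal U$ of $F$. Apply Ostrand's theorem with $d=r+2c$, taking $\eta$ smaller than a Lebesgue number of $\mathcal U$ and than the number in Lemma~\ref{lem:cover}. Let $F^0$ be the union of the first $r$ families. Group the remaining families into pairs, with unions $F^1,\dots,F^c$.

A small thickening of the sets forming $F^0$ gives an open cover of $F^0$ which refines $\mathcal U$ and whose nerve has no $r$-simplex. Hence $\alpha'$ vanishes in
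$$H^r(F^0,F^0\cap C;\Lambda)=H^r(C\cup F^0,C;\Lambda),$$
and $C\cup F^0$ is negligible.

{\bf Step 3.} For $1\le j\le c$, Lemma~\ref{lem:cover} gives a covering near $F^j$. Branch along these $c$ coverings in succession, and let $s'$ be the pullback of $s$. The new degree is $n(p\nu)^c$, and all stabilizers over $F^1\cup\dots\cup F^c$ have order less than $q$. Thus $Z_{>a-1}(s')$ lies over $C\cup F^0$ and is negligible. Finally, $e(s')=e(s)$ by Proposition~\ref{prop:class}.
\end{pf}

\begin{proposition}\label{prop:zero}
If $s$ has level $0$, on a branching of degree $n$, then $n\,e(s)\in\Lambda$.
\end{proposition}

\begin{pf}
Choose an open set $W\supset Z_{>0}(s)$ with $\alpha|_{\overline W}=0$. Cover $Z_{>0}(s)$ by finitely many compact subsets of sets $|N|\subset W$, with $N$ basic, and branch along the coverings $N\times\Gamma_b$. We obtain a refinement $B'$, of some relative degree $k$, with trivial stabilizers on the zero locus. Let $W'\subset|B'|$ be the preimage of $\overline W$. Outside $W'$, the branches of $B'$ are those of $B$, each repeated $k$ times.

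By Lemma~\ref{lem:span} there is a regularization on $B'$ itself. For a small regular $t$, the stabilizers on $Z(s_t)$ are trivial and $e(s)=I_{s_t}(\alpha)$. As $\alpha$ vanishes on $W'$, its restriction to $Z(s_t)$ comes from $H^r_c(Z(s_t)\setminus W';\Lambda)$. By (\ref{e:cosheaf}) it is a finite sum of classes
$$u\in H^r_c(Z(s_t)\cap|N|;\Lambda).$$
Here each $N$ is a small basic set, with $|N|$ disjoint from $W'$, centered at a point $b$ with trivial stabilizer.

Let $x=\pi(b)$. The $|\Gamma_x|$ translates of $N$ are disjoint and contribute equally to (\ref{e:I}). Therefore
$$I_{s_t}(u)=\frac1{nk}\sum_{b_i(x)=b}\int_{M_i}u .$$
Each integral lies in $\Lambda$, and the terms come in groups of $k$ equal ones. So $n\,I_{s_t}(u)\in\Lambda$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:main}(B)]
Cover $Z$ by finitely many compact subsets of charts $O$. Branch the trivial branching along the coverings $O\times(\Gamma_x/P_x)$, where $P_x$ is a Sylow $p$-subgroup. The resulting degree is prime to $p$, and all stabilizers over $Z$ are $p$-groups. So the pullback of $S$ has level $a$ for large $a$.

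Repeated use of Proposition~\ref{prop:step} gives a multisection of level $0$ with class $e(E,S)$. The exponent of $p$ in the degree of its branching is $\sum_a\max(0,\gamma_{p^a})$. By Proposition~\ref{prop:zero}, this bounds the exponent of $p$ in $\den(E,S)$. The prime $p$ was arbitrary.
\end{pf}

\section{Denominators for cyclic Sylow subgroups}\label{sec:cyclic}

By Proposition~\ref{prop:reduction} we may work in finite dimensions. In this section $R=\Z_{(p)}$, and $\cT$ is a second countable orbifold of dimension $d$, with underlying space $T$, whose isotropy groups have cyclic Sylow $p$-subgroups. It need not be effective or orientable.

\subsection{Null classes}

Sheaves on $\cT$ are equivariant sheaves of $R$-modules, and $H^*(\cT;\cdot)$, $H^*_c(\cT;\cdot)$ denote the cohomology of the orbifold. The Leray spectral sequence of $\cT\to T$ gives the following vanishing statement.
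\begin{description}
\item[(V)] Let $\cK$ be a bounded complex of sheaves with $H^t(\Gamma_x;\cK_x)=0$ for all $x$ and all $t>j$. Then $H^i_c(\cT;\cK)=0$ for $i>d+j$.
\end{description}

Choose an exact sequence
$$0\to\Omega\to\cP\to R\to0$$
in which each stalk $\cP_x$ is a free $R[\Gamma_x]$-module. For example, one can take $\cP=\bigoplus j_!R$, the sum being over a locally finite cover by charts $j:O\to\cT$. Let $\omega\in H^1(\cT;\Omega)$ be the class of this extension. For any sheaf $\cM$, the stalks of $\cM\otimes\cP$ are induced modules. So by (V), multiplication by $\omega$ is injective on $H^i_c(\cT;\cM)$ for $i>d$.

Call $u\in H^i_c(\cT;\cM)$ {\bf null} if $u\,\omega^k=0$ for some $k$. The product of a null class with any class is null, and a null class of degree greater than $d$ is zero. These two facts show that the notion does not depend on the choice of $\cP$. Write $\Lambda_R=\Lambda\otimes R$.

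\begin{lemma}\label{lem:null}
If $\cT$ is oriented and $u\in H^d_c(\cT;\Lambda_R)$ is null, then $\int_\cT u\in\Lambda_R$.
\end{lemma}

\begin{pf}
The class $u\omega$ is null of degree $d+1$, so it is zero. With $\cP=\bigoplus j_!R$, this means that $u$ is a sum of transfers of classes $u_O\in H^d_c(O;\Lambda_R)$. Then $\int_\cT u=\sum\int_Ou_O$.
\end{pf}

Let $\cT_1$ be the orbifold of pairs $(x,C)$, where $C\subset\Gamma_x$ has order $p$. Its charts are $[O^C/N_{\Gamma_x}(C)]$, and its components may have different dimensions. Let $\cT'$ be obtained from it by dividing out $C$, so that its charts are $[O^C/(N_{\Gamma_x}(C)/C)]$. There are natural maps
$$\cT\ \stackrel{f}{\longleftarrow}\ \cT_1\ \stackrel{\rho}{\longrightarrow}\ \cT'.$$
The map $f$ is finite and representable. The map $\rho$ is the identity on underlying spaces, and $R^t\rho_*\cM$ has stalks $H^t(C;\cM_x)$.

\begin{lemma}\label{lem:local}
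If $f^*u$ is null, then $u$ is null.
\end{lemma}

\begin{pf}
Suppose $p$ divides $|\Gamma_x|$. All subgroups $C\subset\Gamma_x$ of order $p$ are conjugate, and $C$ is the only such subgroup of its normalizer $G$. So $G$ has index prime to $p$, and $G\cap gGg^{-1}$ has order prime to $p$ for $g\notin G$. By the double coset formula, restriction $H^t(\Gamma_x;\cM_x)\to H^t(G;\cM_x)$ is an isomorphism for all $t>0$ and all $\cM$.

If $p$ does not divide $|\Gamma_x|$, then $\Gamma_x$ has no higher cohomology. Thus the cone of $\cM\to f_*f^*\cM$ satisfies the hypothesis of (V) with $j=0$, and $f^*$ is injective in degrees greater than $d+1$. For large $k$ we have $f^*(u\omega^k)=0$, hence $u\omega^k=0$.
\end{pf}

\subsection{Dividing out a subgroup of order $p$}

\begin{lemma}\label{lem:gerbe}
Work on a component of $\cT'$ of dimension $d'$, and let $\cL$ be $\Lambda_R$ twisted by a local system of signs. Let $u\in H^i_c(\cT';\cL)$, and let $j$ be an integer with $i+2j>d'$. If $m\ge0$ and $p^mu$ is null, then $p^{\max(0,m+j)}\rho^*u$ is null.
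\end{lemma}

\begin{pf}
{\bf Case 1: $j\ge0$.} Take $\Omega$ and $\omega$ on $\cT_1$. For $t>0$, dimension shifting identifies the stalks of $R^t\rho_*\Omega^{\otimes2j}$ with the Tate groups $\widehat H^{t-2j}(C;R)$. These vanish for odd $t$ and are killed by $p$ for even $t$. So in total degree $2j$, the Leray spectral sequence of $\rho$ has at most $j$ nonzero terms above the bottom row, each killed by $p$. Hence $p^j\omega^{2j}$ is the image of a class
$$\theta\in H^{2j}(\cT';\rho_*\Omega^{\otimes 2j}).$$
The class $p^mu\,\theta$ is null of degree greater than $d'$, so it vanishes. Pulling back gives $p^{m+j}\rho^*u\cdot\omega^{2j}=0$.

{\bf Case 2: $j=-l<0$.} Now $i>d'+2l$, so $p^mu=0$. After replacing $u$ by $p^{\max(0,m-l)}u$, it is enough to show that $p^lu=0$ implies $\rho^*u=0$.

Let $\cK_k=\tau_{\le2k}{\bf R}\rho_*R$, so that $\cK_0=R$. For $k\ge1$ there is an exact triangle
$$\cK_{k-1}\stackrel{\iota_k}{\longrightarrow}\cK_k\longrightarrow\mathcal F_k[-2k],$$
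where the sheaf $\mathcal F_k=R^{2k}\rho_*R$ is killed by $p$. Thus there is a map $\psi_k:\cK_k\to\cK_{k-1}$ with $\iota_k\psi_k=p$. Since ${\rm Hom}(\cK_{k-1},\mathcal F_k[-2k-1])=0$, we also have $\psi_k\iota_k=p$.

Let $\mathcal C_k$ be the cone of $\psi_k$. It lies in degrees at most $2k-1$, and the octahedral axiom gives a triangle $\mathcal C_k\to\cK_k/p\to\mathcal F_k[-2k]$. Therefore
$$\mathcal C_k\cong\tau_{\le2k-1}(\cK_k/p)\cong\tau_{\le2k-1}{\bf R}\rho_*\F_p .$$

We claim that the stalks of $\mathcal C_k\otimes\cL$ have no group cohomology in degrees above $2k-1$. It suffices to check this for a Sylow subgroup $P/C$, where $P$ is a cyclic $p$-group. This group acts trivially on $\cL_x/p$, so we may omit $\cL$. The case $P=C$ is clear.

If $P\ne C$, the hypercohomology spectral sequence consists of the rows $0,\dots,2k-1$ of the Lyndon--Hochschild--Serre spectral sequence
$$E_2^{s,t}=H^s(P/C;H^t(C;\F_p)).$$
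The generator of $H^2(C;\F_p)$ is restricted from $P$, so it is a permanent cycle. The differential $d_2$ takes the generator of $H^1(C;\F_p)$ to the extension class in $H^2(P/C;\F_p)$. This class is nonzero because $P$ is cyclic, so multiplication by it is an isomorphism $H^s(P/C;\F_p)\to H^{s+2}(P/C;\F_p)$. Hence all the maps $d_2:E_2^{s,2t+1}\to E_2^{s+2,2t}$ are isomorphisms. Only terms with $s\le1$ in the even rows remain, and they have total degree at most $2k-1$. The claim follows.

By (V), $H^{i-1}_c(\cT';\mathcal C_k\otimes\cL)=0$ for $1\le k\le l$. So $\psi_1\cdots\psi_l$ is injective on $H^i_c(\cT';\cK_l\otimes\cL)$. It takes $\iota_l\cdots\iota_1u$ to $p^lu=0$, and therefore $\iota_l\cdots\iota_1u=0$. The class $\rho^*u$ is the image of this class under $\cK_l\otimes\cL\to{\bf R}\rho_*\rho^*\cL$, so it vanishes too.
\end{pf}

\subsection{The Euler class}

Let $Q\to\cT$ be a real vector bundle, and let $w$ be a section with compact zero locus. Denote by $\epsilon(Q,w)$ the pullback of the Thom class by $w$. It is a compactly supported class of degree $\rk Q$, with coefficients in the orientation sheaf of $Q$.

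\begin{proposition}\label{prop:cyclic}
Let $\alpha\in H^r(T;\Lambda_R)$, and let $g_1,\dots,g_h$ be integers. Suppose that at every zero $x$ of $w$ the order of $\Gamma_x$ is not divisible by $p^{h+1}$, and that
$$\dim(T_x\cT)^H-\dim Q_x^H-r<2g_a$$
for every $H\subset\Gamma_x$ of order $p^a$, $1\le a\le h$. Put $m=\max_{0\le a\le h}(g_1+\dots+g_a)$. Then $p^m\alpha\,\epsilon(Q,w)$ is null.
\end{proposition}

\begin{pf}
We use induction on $h$. By Lemma~\ref{lem:local}, it suffices to treat the pullback of the class to $\cT_1$. If $h=0$, then $f^*w$ has no zeros and the pullback vanishes.

Let $h\ge1$. Split $f^*Q=\rho^*Q'\oplus Q''$, where $\rho^*Q'$ is the $C$-fixed part. The section $f^*w$ lies in the first summand and comes from a section $w'$ of $Q'$. Thom classes are multiplicative, so
$$f^*\bigl(\alpha\,\epsilon(Q,w)\bigr)=\rho^*u\cdot e(Q''),\qquad u=\alpha\,\epsilon(Q',w').$$
Here $\alpha$ is defined on $\cT'$ because it comes from the underlying space. The class $u$ vanishes on every component of $\cT'$ without zeros of $w'$, and only finitely many components remain.

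The subgroups of order $p^a$ in $N_{\Gamma_x}(C)/C$ are the groups $H/C$ with $|H|=p^{a+1}$. So by induction $p^{m'}u$ is null, where
$$m'=\max_{1\le a\le h}(g_2+\dots+g_a).$$
On a component of dimension $d'$ containing a zero, the hypothesis for $H=C$ reads $\deg u+2g_1>d'$. Since $m=\max(0,m'+g_1)$, Lemma~\ref{lem:gerbe} shows that $p^m\rho^*u$ is null.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:cyclic}]
Take $(\cT,Q,w)$ from Proposition~\ref{prop:reduction}. Shrink $\cT$ around the zero locus so that all its isotropy groups have cyclic Sylow $p$-subgroups. Let $p^h$ be the largest order of a $p$-subgroup along $Z$, and put $g_a=\gamma_{p^a}$. Since $\delta_q-r<2\gamma_q$, Proposition~\ref{prop:cyclic} shows that $p^{M_p}\alpha\,\epsilon(Q,w)$ is null. By Lemma~\ref{lem:null} and (\ref{e:PD}), we get $p^{M_p}e(E,S)\in\Lambda_R$, which is the assertion.
\end{pf}

\section{Sharpness}\label{sec:sharp}

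\begin{pf}[Proof of Theorem~\ref{th:sharp}]
Let $k$ be a positive divisor of $\ell$. Form a list of pairs $(a_1,b_1),\dots,(a_l,b_l)$ as follows. Begin with $(k,k)$. For each prime power $q=p^a>1$ dividing $k$, add $g_q$ copies of $(q,q/p)$ if $g_q\ge0$, and $|g_q|$ copies of $(q/p,q)$ if $g_q<0$. Put
$$X_k=\PP(1,a_1,\dots,a_l)\times(S^1)^r,\qquad E=\cO(b_1)\oplus\dots\oplus\cO(b_l),\qquad S=0 .$$
This is an oriented triple of index $r$. The orbifold $X_k$ is closed, oriented and effective, and its isotropy groups are cyclic of order dividing $k$.

If $q\mid k$, the subgroup of order $q$ of the circle occurs in some isotropy group. Wherever it occurs, its index is
$$r-2+2\,\#\{i:q\mid a_i\}-2\,\#\{i:q\mid b_i\}=r-2+2g_q .$$
So $\gamma_q=g_q$ for $q\mid k$, and $\gamma_q=-\infty$ otherwise.

The map $\PP^l\to\PP(1,a_1,\dots,a_l)$ which raises each coordinate to its weight has degree $\prod a_i$ and pulls $\cO(1)$ back to $\cO(1)$. Hence $\int c_1(\cO(1))^l=1/\prod a_i$ on the weighted projective space. The class $e(E,0)$ is Poincar\'e dual to the Euler class of $E$ (see the appendix), so
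$$e(E,0)=\frac{\prod b_i}{\prod a_i}\,[{\rm pt}\times(S^1)^r]
=\prod_{p^a\mid k,\ a\ge1}p^{-g_{p^a}}\cdot[{\rm pt}\times(S^1)^r].$$
The integral class $[{\rm pt}\times(S^1)^r]$ pairs to $1$ with an integral cohomology class. So the denominator of $e(E,0)$ is that of its coefficient.

Let $X$ be the disjoint union of the $X_k$ over all $k\mid\ell$. It has the required numbers $\gamma_q$. Its denominator is the least common multiple of those of the $X_k$, which is $\prod_pp^{M_p}$. If all $g_q\ge0$, the connected orbifold $X_\ell$ already suffices.
\end{pf}

\appendix
\section{Appendix:\quad Finite dimensional reduction}

We use two published results.
\begin{description}
\item[(a)] An orbispace with isotropy groups of bounded order, whose underlying space is compact and of finite dimension, carries a complex vector bundle whose fibres are nonzero multiples of the regular representations \cite[Theorem 1.1]{P2}.
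\item[(b)] Consider a finite dimensional oriented orbifold which is the quotient of a manifold by a compact Lie group, an oriented vector bundle on it, and a section with compact zero locus. The weighted zero locus of a small transverse multivalued perturbation is Poincar\'e dual to the pullback of the Thom class \cite[\S10]{CMS}.
\end{description}

\begin{proposition}\label{prop:reduction}
Let $(X,E,S)$ be as in Theorem~\ref{th:main}. There are a second countable oriented orbifold $\cT$ of finite dimension, a map $\cT\to\cX$, an oriented vector bundle $Q\to\cT$, and a section $w$ with the following properties. The map identifies the zero locus of $w$ with $Z$, preserving isotropy groups. At every zero,
$$\dim(T_x\cT)^H-\dim Q_x^H=\ind(D_xS)^H$$
for all $H\subset\Gamma_x$. Moreover,
\begin{equation}\label{e:PD}
e(E,S)=\int_\cT\alpha\,\epsilon(Q,w).
\end{equation}
\end{proposition}

\begin{pf}
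{\bf Step 1.} The zero set $Z_0\subset X_0$ lies locally in submanifolds of finite dimension, so (a) applies to $Z$. Let $V$ be the resulting continuous bundle, of rank $l$, with an invariant Hermitian metric. We replace it by a smooth bundle on a neighborhood of $Z$.

Cover $Z$ by finitely many charts $O_i$, with unitary trivializations of $V$ over $O_i\cap Z_0$. Let $Y_x$ be the set of arrows from $\coprod O_i$ to $x$. Its cardinality is bounded independently of $x$. Choose a continuous compactly supported real function $\phi$ on $\coprod(O_i\cap Z_0)$ with $\sum_{y\in Y_x}\phi(y)^2=1$ for $x\in Z_0$, where $\phi$ is evaluated at the source of $y$. The map
$$v\mapsto(\phi(y)\,y^{-1}v)_{y\in Y_x}$$
embeds $V_x$ isometrically and equivariantly in $(\C^l)^{Y_x}$.

The orthogonal projection onto its image has blocks $\Pi(y^{-1}y')$. Here $\Pi$ is a continuous compactly supported matrix function on the part over $Z$ of the manifold of arrows between the charts. The cut-off functions of Lemma~\ref{lem:cutoff} lift to small open sets of this manifold, and they separate points. By the Stone--Weierstrass theorem, we can approximate the entries of $\Pi$ uniformly by polynomials without constant term in finitely many of them.

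Taking Hermitian parts, we obtain over a neighborhood of $Z$ an equivariant family of Hermitian operators on $(\C^l)^{Y_x}$. By the support property in Lemma~\ref{lem:cutoff}, it is locally a smooth matrix of fixed size, extended by zero. We may assume that on $Z$ it is within $1/4$ of the projection, so near $Z$ it does not have the eigenvalue $1/2$. The sum of the eigenspaces with eigenvalue greater than $1/2$ is then a smooth bundle $V'$ near $Z$, with $V'_x\cong V_x$ as representations for $x\in Z_0$.

{\bf Step 2.} Every representation ${\rm coker}\,D_xS$ is a quotient of a sum of copies of $V'_x$. By averaging, Lemma~\ref{lem:cutoff} and compactness, there are a sum $Q$ of copies of $V'$ and a smooth real linear bundle map $\lambda:Q\to E$ near $Z$ which maps onto all the cokernels. Let $\cT$ be a small neighborhood of $Z\times\{0\}$ in
$$\{(x,v)\in Q:S(x)=\lambda v\},$$
and put $w(x,v)=v$. By the implicit function theorem, $\cT$ is an orbifold of dimension $r+\rk Q$, whose tangent space at a zero is $\ker(D_xS-\lambda)$. This gives the equality of indices. The orientations of $\det DS$ and $Q$ orient $\cT$. The unitary frame bundle of $V'$ presents it as the quotient of a manifold by a compact Lie group.

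Take a branching with trivial stabilizers over $Z$. As in Lemma~\ref{lem:span}, choose multisections $v_1,\dots,v_m$ of $Q$ on it which span the fibres over $Z$, and put $v_t=\sum t_jv_j$. Then $S-\lambda v_t$ is a regularization of $S$. On each branch, the graph of $v_t$ identifies the zero set of $S-\lambda v_t$ with the zero set of $w-v_t$ on $\cT$, preserving transversality and orientations. Now (\ref{e:PD}) follows from (b).
\end{pf}

\end{document}
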